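\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{framed}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\per}{\mathrm{per}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Sn}{\mathfrak{S}}
\def\pf{\noindent {\it Proof.} }
\def\qed{\hfill \rule{4pt}{7pt}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf On a conjecture and a problem concerning products of principal permanents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
For an $n\times n$ matrix $A$ and a set $I$ of indices, let $P_I(A)$ be the product of the principal permanents of $A$ indexed by $I$ and by its complement. Pan, Skandera and Wang asked when $P_J\le P_I$. They also conjectured that, for antiadjacency matrices of unit interval orders, the product over three consecutive blocks is at least the product over the residue classes modulo three. We prove this conjecture for any number $k$ of blocks, and for all totally nonnegative matrices when $k$ is a power of two. We determine all inequalities $P_J\le P_I$ on totally nonnegative matrices in which $I$ is an initial interval, and all inequalities on unit interval orders in which $|I|=|J|$. The main tool is an insertion map that lowers permutations in the Bruhat order and preserves an inversion statistic.

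\section{Introduction}

Write $[a,b]=\{a,a+1,\ldots,b\}$ and $[n]=[1,n]$, and let $\Sn_n$ be the symmetric group on $[n]$. An {\em inversion} of $\pi=\pi_1\cdots\pi_n\in\Sn_n$ is a pair $i<j$ with $\pi_i>\pi_j$, and $\inv(\pi)$ is the number of inversions. For an $n\times n$ matrix $A=(a_{i,j})$, put $a_\pi=a_{1,\pi_1}\cdots a_{n,\pi_n}$. The {\em permanent} and the {\em $q$-permanent} of $A$ are
$$
\per(A)=\sum_{\pi\in\Sn_n}a_\pi,\qquad
\per_q(A)=\sum_{\pi\in\Sn_n}q^{\inv(\pi)}a_\pi .
$$
Both equal $1$ for the empty matrix. We write $A_{J,K}$ for the submatrix with rows $J$ and columns $K$, and we set $A_J=A_{J,J}$, $\overline J=[n]\setminus J$ and
$$
P_J(A)=\per(A_J)\,\per(A_{\overline J}).
$$

A real matrix is {\em totally nonnegative} if none of its minors is negative. Given a weakly increasing function $f:[n]\to[n]$ with $f(i)\ge i$ for all $i$, let $H_f$ be the $0$-$1$ matrix whose $(i,j)$ entry is $1$ exactly when $j\le f(i)$. We call $H_f$ a {\em staircase matrix}. These are the antiadjacency matrices of unit interval orders under their standard labeling, and they are totally nonnegative \cite{SR}. For example, if $f=(3,4,6,6,6,6)$, then $P_{\{1,4,5\}}(H_f)=8$ and $P_{[3]}(H_f)=36$.

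We write $J\preceq I$ if $P_J(A)\le P_I(A)$ for every totally nonnegative $n\times n$ matrix $A$. We write $J\preceq_u I$ if this holds for every $n\times n$ staircase matrix. Thus $J\preceq I$ implies $J\preceq_u I$.

For determinants, the corresponding question is well understood. Fallat, Gekhtman and Johnson \cite{FGJ} characterized the inequalities between products of two principal minors of totally nonnegative matrices, and Skandera \cite{Sk} treated arbitrary minors. Much less is known for permanents. Skandera and Soskin \cite{SS} determined which ratios of products of permanents are bounded on totally positive matrices, but this does not decide when the bound is $1$.

Let $R_{k,c}=\{i\in[n]\mid i\equiv c \pmod k\}$. Recently, Pan, Skandera and Wang \cite{PSW} proved that
\begin{equation}\label{oddeven}
\per(A_{R_{2,1}})\,\per(A_{R_{2,2}})\le \per(A_{[h]})\,\per(A_{[h+1,n]})
\end{equation}
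for all staircase matrices and all $h$. To pass to totally nonnegative matrices when the cut $h$ is in the middle, they built a recursive, Bruhat-increasing bijection between the two Young subgroups involved. They left the following conjecture and problem open.

\begin{conjecture}[{\cite[Conjecture 10.1]{PSW}}]\label{con}
For every $n\times n$ staircase matrix $A$ and all $1\le h_1<h_2\le n$,
$$
\prod_{c=1}^3\per(A_{R_{3,c}})\le
\per(A_{[1,h_1]})\,\per(A_{[h_1,h_2]})\,\per(A_{[h_2,n]}).
$$
\end{conjecture}

\begin{problem}[{cf.\ \cite[Problem 10.4]{PSW}}]\label{prob}
Decide which pairs of sets $I,J\subseteq[n]$ satisfy $J\preceq I$, and which satisfy $J\preceq_u I$.
\end{problem}

In this paper we prove Conjecture \ref{con} for any number $k$ of blocks, even when the blocks are disjoint. When $k$ is a power of two, the inequality holds for all totally nonnegative matrices (Theorem \ref{thblocks}).

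Our answer to Problem \ref{prob} for an initial interval uses the following notion. For $0\le h\le n$, call $J\subseteq[n]$ {\em $h$-antisymmetric} if it contains exactly one of $h+1-i$ and $h+i$ for each $1\le i\le\min(h,n-h)$. For example, $\{1,4,5\}\subseteq[6]$ is $3$-antisymmetric, and the set of odd numbers is $h$-antisymmetric for every $h$. We show that
$$
J\preceq[h]\quad\Longleftrightarrow\quad J\preceq_u[h]\quad\Longleftrightarrow\quad J\text{ is $h$-antisymmetric}
$$
(Theorem \ref{thinterval}). So exactly $2^{\max(h,n-h)}$ sets $J$ satisfy $J\preceq[h]$, and \eqref{oddeven} is one of the resulting inequalities. We also characterize $J\preceq_u I$ whenever $|I|=|J|$ (Theorem \ref{thequal}), and we show that $\preceq$ and $\preceq_u$ differ for such pairs.

Two questions are not settled here: the relation $J\preceq I$ when neither $I$ nor $\overline I$ is an initial interval, and the $k$-block inequality on all totally nonnegative matrices when $k$ is not a power of two.

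\section{Two insertion methods}

We shall label the choices in two insertion procedures by $0,1,2,\ldots$ and match equal labels. This is the classical way of comparing Mahonian statistics; see Carlitz \cite{Ca} and Rawlings \cite{Ra}. The idea of proving a permanental inequality by a recursive map that is monotone in the Bruhat order is taken from \cite{PSW}. Our induction differs in that it lets the column set vary independently of the row set.

\subsection{The plain insertion method}

For $\pi\in\Sn_n$ and $0\le i,j\le n$, let $r_\pi(i,j)=|\{a\le i\mid \pi_a\le j\}|$. In the {\em Bruhat order}, $\sigma\le\pi$ means that $r_\sigma(i,j)\ge r_\pi(i,j)$ for all $i,j$. Equivalently, $\pi$ arises from $\sigma$ by a sequence of steps, each exchanging two letters that stand in increasing order \cite[Section 2.1]{BB}. Since $a_{i,j}a_{i',j'}\ge a_{i,j'}a_{i',j}$ for $i<i'$ and $j<j'$ in a totally nonnegative matrix, we have the following known fact.

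\begin{lemma}[see \cite{DGS}]\label{lemmono}
If $A$ is totally nonnegative and $\sigma\le\pi$, then $a_\sigma\ge a_\pi$.
\end{lemma}

Let $\sigma\in\Sn_{n-1}$ and $0\le c\le n-1$. Define two permutations in $\Sn_n$ as follows.
\begin{itemize}
\item $\lambda_c(\sigma)$ begins with $c+1$, and its other letters are in the same relative order as $\sigma$.
\item $\rho_c(\sigma)$ ends with $n-c$, and its other letters are in the same relative order as $\sigma$.
\end{itemize}
For example, $\rho_1(2134)=21354$ and $\lambda_2(21354)=321465$. Each of the maps $(\sigma,c)\mapsto\lambda_c(\sigma)$ and $(\sigma,c)\mapsto\rho_c(\sigma)$ is a bijection onto $\Sn_n$ and adds $c$ inversions. The next lemma is the familiar monotonicity of the Lehmer code.

\begin{lemma}\label{lemplain}
If $\sigma\le\pi$ in $\Sn_{n-1}$ and $0\le c\le d\le n-1$, then $\lambda_c(\sigma)\le\lambda_d(\pi)$ and $\rho_c(\sigma)\le\rho_d(\pi)$.
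\end{lemma}

\pf For $i,j\in[n]$ we have
$$
r_{\lambda_c(\sigma)}(i,j)=\left\{
\begin{array}{ll}
r_\sigma(i-1,j)&\text{if } j\le c,\\
1+r_\sigma(i-1,j-1)&\text{if } j>c.
\end{array}\right.
$$
This gives $r_{\lambda_c(\sigma)}(i,j)\ge r_{\lambda_d(\pi)}(i,j)$ at once if $j\le c$ or $j>d$. If $c<j\le d$, the same inequality follows from
$$
1+r_\sigma(i-1,j-1)\ge r_\sigma(i-1,j)\ge r_\pi(i-1,j).
$$

For $\tau\in\Sn_m$, define $\tau^*$ by $\tau^*_i=m+1-\tau_{m+1-i}$. Then $r_{\tau^*}(i,j)=i+j-m+r_\tau(m-i,m-j)$, so $\tau\mapsto\tau^*$ preserves the Bruhat order. As $\rho_c(\sigma)=\lambda_c(\sigma^*)^*$, the second assertion follows from the first. \qed

\subsection{The coloured insertion method}

For $J,K\subseteq[n]$ with $|J|=|K|$, let
$$
\Sn(J,K)=\{\pi\in\Sn_n\mid \pi(J)=K\}.
$$
Two indices have the same {\em $J$-colour} if both lie in $J$ or both lie in $\overline J$. Let $\inv_J(\pi)$ count the inversions of $\pi$ whose two positions have the same $J$-colour. Then
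\begin{equation}\label{eqexpand}
\per_q(A_{J,K})\,\per_q(A_{\overline J,\overline K})=\sum_{\pi\in\Sn(J,K)}q^{\inv_J(\pi)}a_\pi .
\end{equation}

Fix an end $e\in\{1,n\}$. The letters that can occupy position $e$ form the set $K$ if $e\in J$, and the set $\overline K$ otherwise. Let $m$ be their number. The {\em $e$-labeling} assigns the labels $0,1,\ldots,m-1$ to these letters, in increasing order of the letters if $e=1$ and in decreasing order if $e=n$. For example, if $n=6$ and $J=K=\{1,4,5\}$, then the $1$-labeling is $1_0\,4_1\,5_2$ and the $6$-labeling is $2_2\,3_1\,6_0$.

For $X\subseteq[n]$ and $x\in[n]$, put
$$
X^{(x)}=\{y\mid y\in X,\ y<x\}\cup\{y-1\mid y\in X,\ y>x\}\subseteq[n-1].
$$

\begin{lemma}\label{lemcol}
Let the letter $x$ have label $c$ in the $e$-labeling. Put $d=x-1$ and $\theta=\lambda_d$ if $e=1$, and put $d=n-x$ and $\theta=\rho_d$ if $e=n$. Then $c\le d$, and $\theta$ is a bijection from $\Sn(J^{(e)},K^{(x)})$ onto $\{\pi\in\Sn(J,K)\mid\pi_e=x\}$ satisfying
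$$
\inv_J(\theta(\pi'))=\inv_{J^{(e)}}(\pi')+c .
$$
\end{lemma}

\pf The inverse of $\theta$ deletes the letter $x$ from position $e$ and renumbers the remaining positions and letters. This turns $J$ into $J^{(e)}$ and $K$ into $K^{(x)}$. The letter $x$ takes part in $d$ inversions. The ones counted by $\inv_J$ are those formed with the letters labeled $0,\ldots,c-1$. Hence $c\le d$, and $\inv_J$ increases by $c$. \qed

\section{Two cases of Problem \ref{prob}}

We first treat the case in which $I$ is an initial interval.

\begin{theorem}\label{thinterval}
For $0\le h\le n$ and $J\subseteq[n]$, the following are equivalent.
\begin{itemize}
\item[\upshape(i)] $J$ is $h$-antisymmetric.
\item[\upshape(ii)] For every totally nonnegative $n\times n$ matrix $A$ and every $K\subseteq[n]$ with $|K|=|J|$, the polynomial
$$
\per_q(A_{[h]})\,\per_q(A_{[h+1,n]})-\per_q(A_{J,K})\,\per_q(A_{\overline J,\overline K})
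$$
has nonnegative coefficients.
\item[\upshape(iii)] $J\preceq[h]$.
\item[\upshape(iv)] $J\preceq_u[h]$.
\end{itemize}
\end{theorem}

The implication from (i) to (ii) rests on the following map.

\begin{framed}
\begin{center}
{\bf The map $\Phi_{J,K,h}:\Sn(J,K)\longrightarrow\Sn([h],[h])$}
\end{center}
Let $J$ be $h$-antisymmetric and let $\pi\in\Sn(J,K)$. For $n=0$, the empty permutation is mapped to itself. For $n\ge1$, proceed as follows.
\begin{itemize}
\item Step 1: If $h\ge n-h$, put $e=1$ and $h'=h-1$. Otherwise put $e=n$ and $h'=h$.
\item Step 2: Let $c$ be the label of $x=\pi_e$ in the $e$-labeling. Write $\pi=\theta(\pi')$ as in Lemma \ref{lemcol}, and let $\sigma'=\Phi_{J^{(e)},K^{(x)},h'}(\pi')$.
\item Step 3: Define $\Phi_{J,K,h}(\pi)$ to be $\lambda_c(\sigma')$ if $h\ge n-h$, and $\rho_c(\sigma')$ otherwise.
\end{itemize}

For example, take $h=3$, $J=K=\{1,4,5\}$ and $\pi=562143$. The original positions are removed in the order $1,6,2,5,3,4$, and their letters have labels $2,1,1,0,0,0$. Hence
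$$
\Phi_{J,K,3}(\pi)=\lambda_2\rho_1\lambda_1\rho_0\lambda_0\rho_0(\emptyset)=321465 .
$$
Here $321465\le562143$ and $\inv(321465)=4=\inv_J(562143)$.
\end{framed}

\begin{lemma}\label{lemphi}
If $J$ is $h$-antisymmetric, then $\Phi=\Phi_{J,K,h}$ is a well-defined injection from $\Sn(J,K)$ to $\Sn([h],[h])$, and every $\pi\in\Sn(J,K)$ satisfies
$$
\Phi(\pi)\le\pi\qquad\text{and}\qquad\inv(\Phi(\pi))=\inv_J(\pi).
$$
\end{lemma}

\pf We use induction on $n$, the case $n=0$ being trivial. Keep the notation of the definition.

\noindent{\bf Fact 1:} The set $J^{(e)}\subseteq[n-1]$ is $h'$-antisymmetric.\\
Indeed, the pairs of positions placed symmetrically about the new cut are the old pairs that avoid $e$, renumbered. So the induction hypothesis applies to $\Phi_{J^{(e)},K^{(x)},h'}$.

\noindent{\bf Fact 2:} We have $c<\max(h,n-h)$.\\
Each of $J$ and $\overline J$ contains one element from each of the $\min(h,n-h)$ symmetric pairs. Hence each has at most $\max(h,n-h)$ elements, and this bounds the number of labels.

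\noindent{\bf Fact 3:} We have $\Phi(\pi)\in\Sn([h],[h])$.\\
Suppose that $h\ge n-h$. Then $c+1\le h$ by Fact 2, and the first $h-1$ letters of $\sigma'$ form the set $[h-1]$. So the first $h$ letters of $\lambda_c(\sigma')$ form the set $[h]$. Suppose instead that $h<n-h$. Then $n-c>h$ by Fact 2, so $\rho_c$ does not change the first $h$ letters of $\sigma'$, which form the set $[h]$.

By induction, $\sigma'\le\pi'$ and $\inv(\sigma')=\inv_{J^{(e)}}(\pi')$. Lemma \ref{lemcol} gives $c\le d$, so Lemma \ref{lemplain} yields $\Phi(\pi)\le\theta(\pi')=\pi$. Lemma \ref{lemcol} also gives
$$
\inv(\Phi(\pi))=\inv(\sigma')+c=\inv_{J^{(e)}}(\pi')+c=\inv_J(\pi).
$$

It remains to recover $\pi$ from $\Phi(\pi)$. The end $e$ depends only on $h$ and $n$, and $\Phi(\pi)$ determines $c$ and $\sigma'$. The label $c$ determines $x$, and therefore $K^{(x)}$ and $\theta$. By induction $\sigma'$ then determines $\pi'$, and $\pi=\theta(\pi')$. \qed

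For the converse we evaluate $P_I$ on staircase matrices. If $S\subseteq[n]$ is an interval and $i\in S$, let $c_I(i;S)$ be the number of elements of $S$ with the same $I$-colour as $i$. Part (i) of the next lemma is the usual count of rook placements on a Ferrers board \cite{GJW}.

\begin{lemma}\label{lemstair}
Let $H=H_f$ and $I,J\subseteq[n]$.
\begin{itemize}
\item[\upshape(i)] We have $\per(H_I)=\prod_{i\in I}|I\cap[i,f(i)]|$.
\item[\upshape(ii)] Let $e\in\{1,n\}$. Put $S=[1,f(1)]$ if $e=1$, and $S=\{i\mid f(i)=n\}$ if $e=n$. Deleting row $e$ and column $e$ from $H$ gives a staircase matrix $H'$, and
$$
P_I(H)=c_I(e;S)\,P_{I^{(e)}}(H').
$$
\item[\upshape(iii)] If $J\preceq_u I$, then the same relation holds between the restrictions of $J$ and $I$ to any interval, after renumbering.
\end{itemize}
\end{lemma}

\pf (i) Choose columns for the rows $i\in I$ in increasing order. Row $i$ has $|I\cap[1,f(i)]|$ entries equal to $1$. All the $|I\cap[1,i-1]|$ columns chosen earlier are among the columns of these entries.

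(ii) The matrix $H'$ is clearly a staircase matrix, and for $e=1$ the formula follows from (i). For $e=n$, expand the permanent containing the index $n$ along its last column. The nonzero entries of that column lie in rows belonging to $S$, and all these rows consist of ones. So the expansion has $c_I(n;S)$ equal terms.

(iii) Extend a function $f$ on the interval by setting $f(i)=i$ outside it. By (i), the new indices contribute factors equal to $1$. \qed

\noindent{\bf Proof of Theorem \ref{thinterval}.}
Assume (i). By \eqref{eqexpand} and Lemmas \ref{lemmono} and \ref{lemphi}, we have coefficientwise
$$
\sum_{\pi\in\Sn(J,K)}q^{\inv_J(\pi)}a_\pi
\le\sum_{\pi\in\Sn(J,K)}q^{\inv(\Phi(\pi))}a_{\Phi(\pi)}
\le\sum_{\sigma\in\Sn([h],[h])}q^{\inv(\sigma)}a_\sigma .
$$
The last sum is $\per_q(A_{[h]})\,\per_q(A_{[h+1,n]})$, which proves (ii). Taking $K=J$ and $q=1$ gives (iii), and (iii) implies (iv).

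Now assume (iv). For $1\le i\le\min(h,n-h)$, let $S_i=[h+1-i,h+i]$ and $s_i=|J\cap S_i|$. Restrict to $S_i$ by Lemma \ref{lemstair}(iii) and evaluate at the all-ones matrix. This gives $s_i!\,(2i-s_i)!\le i!\,i!$, that is, $\binom{2i}{s_i}\ge\binom{2i}{i}$. Hence $s_i=i$ for all such $i$, which is (i). \qed

We turn to sets of equal size. Say that $I$ {\em dominates} $J$ at an end $e\in\{1,n\}$ if $c_I(e;S)\ge c_J(e;S)$ for every interval $S\subseteq[n]$ containing $e$. Call the pair $(I,J)$ {\em peelable} if $n=0$, or if $I$ dominates $J$ at some end $e$ and the pair $(I^{(e)},J^{(e)})$ is peelable.

\begin{theorem}\label{thequal}
If $(I,J)$ is peelable, then $J\preceq_u I$. Conversely, if $|I|=|J|$ and $J\preceq_u I$, then $(I,J)$ is peelable.
\end{theorem}

\pf The first assertion follows by induction from Lemma \ref{lemstair}(ii).

For the converse we use induction on $n$, under the weaker hypothesis $|J|\in\{|I|,n-|I|\}$. The cases $n\le1$ are trivial, so let $n\ge2$. For an end $e$, put $m_I(e)=c_I(e;[n])$ and $m_J(e)=c_J(e;[n])$.

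Let $S$ be an interval containing $e$. If $e=1$, take $f(1)=\max S$ and $f(i)=n$ for $i>1$. If $e=n$, take $f(i)=n$ for $i\in S$ and $f(i)=n-1$ otherwise. In both cases $H'$ is the all-ones matrix, so Lemma \ref{lemstair}(ii) gives
$$
P_I(H_f)=|I|!\,(n-|I|)!\;\frac{c_I(e;S)}{m_I(e)},
$$
and likewise for $J$. The factorials are the same for $I$ and $J$. Therefore
\begin{equation}\label{eqratio}
\frac{c_I(e;S)}{m_I(e)}\ge\frac{c_J(e;S)}{m_J(e)} .
\end{equation}
Taking $S=\{e\}$ shows that $m_I(e)\le m_J(e)$ at both ends.

We claim that $m_I(e)=m_J(e)$ at some end. If $1$ and $n$ have different $I$-colours, then one end has $m_I(e)=\max(|I|,n-|I|)\ge m_J(e)$. If they have the same $I$-colour, apply \eqref{eqratio} with $e=1$ and $S=[n-1]$. It gives
$$
1-\frac1{m_I(1)}\ge\frac{c_J(1;[n-1])}{m_J(1)}\ge1-\frac1{m_J(1)},
$$
so $m_I(1)\ge m_J(1)$. This proves the claim.

At such an end, \eqref{eqratio} says that $I$ dominates $J$. Moreover, the colour classes of $I^{(e)}$ and of $J^{(e)}$ again have the same pair of sizes, and $J^{(e)}\preceq_u I^{(e)}$ by Lemma \ref{lemstair}(iii). The induction hypothesis completes the proof. \qed

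\begin{remark}
The relations $\preceq$ and $\preceq_u$ differ even for sets of equal size. Let $n=5$, $I=\{1,2,4\}$ and $J=\{1,3,5\}$. Then $I$ dominates $J$ at $1$, and the two sets split $[2,5]$ in the same way. Hence $J\preceq_u I$. On the other hand, let
$$
B=\begin{pmatrix}1&0&0\\1&1&0\\1&1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
A=BB^{T}=\begin{pmatrix}1&1&1&0&0\\1&2&2&1&0\\1&2&2&1&0\\0&1&1&1&0\\0&0&0&0&1\end{pmatrix}.
$$
Since $B$ is totally nonnegative, so is $A$. But $P_I(A)=4\cdot2<3\cdot3=P_J(A)$.
\end{remark}

\section{Proof of Conjecture \ref{con}}

By a {\em division of $[n]$ into $k$ blocks} we mean consecutive, disjoint and possibly empty intervals $B_1,\ldots,B_k$ whose union is $[n]$.

\begin{theorem}\label{thblocks}
Let $B_1,\ldots,B_k$ be a division of $[n]$ into $k$ blocks. The inequality
\begin{equation}\label{eqblocks}
\prod_{c=1}^k\per(A_{R_{k,c}})\le\prod_{j=1}^k\per(A_{B_j})
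\end{equation}
holds in each of the following cases.
\begin{itemize}
\item[\upshape(i)] $A$ is a staircase matrix and $k\ge1$ is arbitrary.
\item[\upshape(ii)] $A$ is totally nonnegative and $k$ is a power of two. In this case \eqref{eqblocks} also holds coefficientwise with $\per_q$ in place of $\per$.
\end{itemize}
\end{theorem}

For a staircase matrix $H_f$, put $\ell_i=f(i)-i+1$. For $i\in B_j$, put $d_i=\max B_j-i+1$. By Lemma \ref{lemstair}(i), the two sides of \eqref{eqblocks} are
\begin{equation}\label{eqsides}
\prod_{i=1}^n\lceil\ell_i/k\rceil\qquad\text{and}\qquad\prod_{i=1}^n\min(\ell_i,d_i).
\end{equation}
These products cannot be compared index by index, because $d_i=1$ at the end of every block. They can be compared once their factors are sorted.

\begin{lemma}\label{lemcount}
For every integer $t\ge1$,
$$
|\{i\mid\lceil\ell_i/k\rceil>t\}|\le|\{i\mid\min(\ell_i,d_i)>t\}| .
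$$
\end{lemma}

\pf Let $X=\{i\mid\ell_i>kt\}$, which is the set on the left, and let $Y=\{i\mid\ell_i>t\}$. Then $X\subseteq Y$. We may assume that $X$ is nonempty.

\noindent{\bf Fact A.} We have $|Y|\ge|X|+(k-1)t$.\\
Let $p=\max X$ and $1\le s\le(k-1)t$. Then $p+s\le p+kt\le f(p)\le n$. Since $f$ is weakly increasing, $\ell_{p+s}\ge\ell_p-s>t$. Hence $p+s\in Y\setminus X$.

\noindent{\bf Fact B.} At most $(k-1)t$ elements $i\in Y$ have $d_i\le t$.\\
In the block containing $n$ we have $d_i=n-i+1\ge\ell_i$, so there is no such element there. Each of the other $k-1$ blocks contains at most $t$ indices with $d_i\le t$.

By Facts A and B, at least $|X|$ elements of $Y$ have $d_i>t$. \qed

\noindent{\bf Proof of Theorem \ref{thblocks}.}
(i) Arrange the factors of each product in \eqref{eqsides} in decreasing order. By Lemma \ref{lemcount}, every factor of the first product is at most the corresponding factor of the second.

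(ii) We prove the coefficientwise inequality by induction on $k$. It is an equality for $k=1$. Let $k=2k'$ and $B_1\cup\cdots\cup B_{k'}=[h]$. Fix $c\in[k']$ and put $T=R_{k',c}$. The sets $R_{k,c}$ and $R_{k,c+k'}$ take the elements of $T$ alternately. So, once $T$ is renumbered, each of them is antisymmetric about every cut. Apply Theorem \ref{thinterval}(ii) to the totally nonnegative matrix $A_T$, with the cut after its first $|T\cap[h]|$ indices. This gives, coefficientwise,
$$
\per_q(A_{R_{k,c}})\,\per_q(A_{R_{k,c+k'}})\le\per_q(A_{T\cap[h]})\,\per_q(A_{T\cap[h+1,n]}).
$$
All these polynomials have nonnegative coefficients, so we may multiply the inequalities over $c\in[k']$. The sets $R_{k',c}\cap[h]$ are the residue classes of $[h]$ modulo $k'$. After renumbering, the sets $R_{k',c}\cap[h+1,n]$ are the residue classes of $[h+1,n]$ modulo $k'$. It remains to apply the induction hypothesis to $A_{[h]}$ with the blocks $B_1,\ldots,B_{k'}$, and to $A_{[h+1,n]}$ with the blocks $B_{k'+1},\ldots,B_k$. \qed

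Finally, apply Theorem \ref{thblocks}(i) to the blocks $[1,h_1]$, $[h_1+1,h_2]$ and $[h_2+1,n]$. A staircase matrix has nonnegative entries and ones on its diagonal, so adding an index to a set cannot decrease the principal permanent. We may therefore enlarge the last two blocks to $[h_1,h_2]$ and $[h_2,n]$. This proves Conjecture \ref{con}.

\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orner and F. Brenti, {\em Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, New York, 2005.

\bibitem{Ca} L. Carlitz, A combinatorial property of $q$-Eulerian numbers, {\em Amer. Math. Monthly} 82 (1975), 51--54.

\bibitem{DGS} B. Drake, S. Gerrish and M. Skandera, Two new criteria for comparison in the Bruhat order, {\em Electron. J. Combin.} 11 (2004), Note 6.

\bibitem{FGJ} S.M. Fallat, M.I. Gekhtman and C.R. Johnson, Multiplicative principal-minor inequalities for totally nonnegative matrices, {\em Adv. in Appl. Math.} 30 (2003), 442--470.

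\bibitem{GJW} J.R. Goldman, J.T. Joichi and D.E. White, Rook theory I: Rook equivalence of Ferrers boards, {\em Proc. Amer. Math. Soc.} 52 (1975), 485--492.

\bibitem{PSW} S. Pan, M. Skandera and J. Wang, From unit interval orders to totally nonnegative matrices: permanental inequalities and Bruhat-increasing bijections, arXiv:2610.04809.

\bibitem{Ra} D. Rawlings, The $r$-major index, {\em J. Combin. Theory Ser. A} 31 (1981), 175--183.

\bibitem{Sk} M. Skandera, Inequalities in products of minors of totally nonnegative matrices, {\em J. Algebraic Combin.} 20 (2004), 195--211.

\bibitem{SR} M. Skandera and B. Reed, Total nonnegativity and $(3+1)$-free posets, {\em J. Combin. Theory Ser. A} 103 (2003), 237--256.

\bibitem{SS} M. Skandera and D. Soskin, Permanental inequalities for totally positive matrices, preprint, 2024.

\end{thebibliography}

\end{document}
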